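\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle}
\begin{document}
\title{Free Expansion of a Dipolar Fermi Gas beyond the Quadrupole Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the Landau-Vlasov equation, with Hartree and Fock terms, for a dipolar
Fermi gas released from a harmonic trap, without assuming the shape of the cloud.
The entire final momentum distribution is obtained in closed form at first order
in the coupling, for any temperature, trap anisotropy, and dipole orientation.
At nonzero temperature we prove that the perturbation series converges uniformly
in time. The result lies outside the ellipsoidal family used in scaling theories.
Even a spherical trap does not give a ballistic expansion: at zero temperature
the image shows $3/4$ of the true Fermi-surface deformation. We also find exact
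solutions at arbitrary coupling, with a special nonthermal profile for which the
scaling equations hold without approximation.
\end{abstract}
\maketitle

Degenerate Fermi gases with dipolar forces are now produced with both magnetic
atoms and polar molecules. The exchange interaction deforms their Fermi
surface~\cite{Miyakawa}, and this deformation has been observed in
erbium~\cite{Aikawa,Veljic18} and in microwave-shielded NaK~\cite{Biswas}.

In these systems the long-range interaction and its Fourier transform are
\begin{equation}
v(\vec r)=-3G\,\frac{Y(\vec r)}{r^5},\qquad
V(\vec k)=4\pi G\,\frac{Y(\vec k)}{k^2},\qquad
Y(\vec k)\equiv\vec k\cdot D\vec k,
\label{eq:v}
\end{equation}
with a real symmetric traceless matrix $D$. Dipoles along the $z$-axis have
$D=\mathrm{diag}(-1/3,-1/3,2/3)$, so that $v=G(1-3r_z^2/r^2)/r^3$. Other choices
describe tilted dipoles and the biaxial interaction of ref.~\cite{Biswas}.

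The deformation is measured by the time-of-flight (TOF) method. Unless the
interaction is switched off beforehand, it keeps acting during the flight and
changes the momentum distribution. Nishimura and Maruyama~\cite{NM} calculated
the change of one quadrupole index for Maxwell-Boltzmann (MB) and Thomas-Fermi
(TF) gases, to first order in both $G$ and the anisotropy of a cylindrical trap.
They found no change for a spherical trap and left strong coupling open. The most
general treatments we know use a scaling ansatz~\cite{He,Sogo}, which has been
extended to finite temperature~\cite{Zhang} and to triaxial traps with
collisions~\cite{Veljic17}. There the distribution is assumed to evolve by linear
rescaling, and equations are derived for its widths. Perturbative results for the
widths are also available in the trap~\cite{Baillie} and for an expanding thermal
Bose gas~\cite{Tang}. None of these works derives the shape of the expanded cloud.

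In this Letter we determine that shape. The main result,
eqs.~(\ref{eq:main})--(\ref{eq:J}), gives the whole TOF distribution at first
order in $G$ for every temperature $T$, harmonic trap, and matrix $D$. For $T>0$
we prove that it is the first term of a convergent series. We then construct
solutions that are exact to all orders in $G$.

We use units with $\hbar=m=k_{\rm B}=1$ and $\omega_x\omega_y\omega_z=1$. The
trap Hamiltonian is $H_0=(p^2+|\Omega\vec r|^2)/2$ with
$\Omega=\mathrm{diag}(\omega_x,\omega_y,\omega_z)$. After the release at $t=0$,
the Wigner function obeys the collisionless Landau-Vlasov (LV) equation
\begin{equation}
\partial_t f=\{p^2/2+u,\,f\},\qquad
\{A,B\}\equiv\nabla_r A\cdot\nabla_p B-\nabla_p A\cdot\nabla_r B .
\label{eq:LV}
\end{equation}
The mean field $u=u_{\rm H}+u_{\rm F}$ consists of
\begin{equation}
u_{\rm H}=v*n,\qquad
u_{\rm F}=-\int\frac{d\vec q}{(2\pi)^3}V(\vec p-\vec q)f(\vec r,\vec q),\qquad
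n=\int\frac{d\vec p}{(2\pi)^3}f .
\label{eq:u}
\end{equation}
The initial state is the self-consistent equilibrium $f_0=F(H_0+u)$. Here $F$ is
the Fermi-Dirac function, its zero-temperature limit $\Theta(\mu-\epsilon)$ (TF
gas), or $e^{(\mu-\epsilon)/T}$ (MB gas). We hold $\mu$ fixed; fixing the particle
number $N$ instead adds only an isotropic term at first order.

Our object is the momentum distribution $\rho(\vec p,t)=\int d\vec r\,f$. We write
$\rho_{\rm trap}$ and $\rho_{\rm TOF}$ for its values at $t=0$ and $t=\infty$, and
$\rho_{\rm id}$ for that of the ideal gas. The image measures $\rho_{\rm TOF}$,
since $(2\pi t)^3n(\vec pt,t)\to\rho_{\rm TOF}(\vec p)$. Throughout,
$\vec a=\vec p-\vec q$, $E=p^2/2$, and $E'=q^2/2$. Brackets $\av{\cdots}$ denote
the uniform average over a unit vector, $\vec\nu$ or $\hat{\vec a}$.

We first integrate the expansion at first order. Equation~(\ref{eq:LV}) gives
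$\partial_t\rho=\nabla_p\cdot\int d\vec r\,f\,\nabla_r u$. Since $u$ is of order
$G$, we may insert the ballistic solution $F(H_0(\vec r-\vec pt,\vec p))$ on the
right. Define
\begin{equation}
C_{pq}(\vec x)=\int d\vec\xi\,F(H_0(\vec\xi,\vec p))\,
F(H_0(\vec\xi+\vec x,\vec q)).
\end{equation}
The direct and exchange forces then combine into
\begin{equation}
\int d\vec r\,f\,\nabla_r u=\int\frac{d\vec q}{(2\pi)^3}\,
\nabla\bigl[v*C_{pq}-V(\vec a)C_{pq}\bigr](\vec at).
\label{eq:force}
\end{equation}
In terms of the even Fourier transform $\tilde C_{pq}$, the integrand is
\begin{equation}
\int\frac{d\vec k}{(2\pi)^3}\,[V(\vec a)-V(\vec k)]\,\vec k\,
\tilde C_{pq}(\vec k)\,\sin(\vec k\cdot\vec a\,t).
\end{equation}
Integration over $0<t<\infty$ replaces the sine by the principal value
$\mathrm P\,(\vec k\cdot\vec a)^{-1}$~\cite{note}. The factor multiplying
$\tilde C_{pq}$ then depends only on the direction of $\vec k$. On the other hand,
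$C_{pq}$ depends on $\vec x$ only through $|\Omega\vec x|$, so
$\tilde C_{pq}(s\Omega\vec\nu)$ is independent of $\vec\nu$. With
$\vec k=s\Omega\vec\nu$ the integral therefore factorizes, and its radial part is
$C_{pq}(0)$. We obtain
\begin{equation}
\rho_{\rm TOF}(\vec p)-\rho_{\rm trap}(\vec p)
=\nabla_p\cdot\int\frac{d\vec q}{(2\pi)^3}\,C(E,E')\,\vec J(\vec p-\vec q)+O(G^2)
\label{eq:main}
\end{equation}
with
\begin{align}
C(E,E')&=\int d\vec r\,F(E+r^2/2)\,F(E'+r^2/2),\label{eq:C}\\
\vec J(\vec a)&=\mathrm P\,\Bigl\langle\,[V(\vec a)-V(\Omega\vec\nu)]\,
\frac{\Omega\vec\nu}{\vec a\cdot\Omega\vec\nu}\Bigr\rangle .\label{eq:J}
\end{align}
All the thermodynamics is in $C$, which does not depend on the trap shape. All
the geometry is in $\vec J$, which does not depend on $T$ or $\mu$. The field
$\vec J$ is odd, homogeneous of degree $-1$, and smooth for $\vec a\ne0$. Since $F$
is needed only at zeroth order, eq.~(\ref{eq:main}) converts a measured image
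into $\rho_{\rm trap}$ with no further parameter.

The deformation in the trap is governed by the same two functions. At first order
$f_0=F(H_0)+F'(H_0)u$. Put $\bar V=\av{V(\Omega\vec\nu)}$. The factorization above
gives $\int d\vec r\,F'u_{\rm H}=\bar V\int d\vec r\,F'n$, and
eq.~(\ref{eq:J}) gives $\vec a\cdot\vec J=V(\vec a)-\bar V$. Hence, dropping
$O(G^2)$ terms from now on,
\begin{equation}
\rho_{\rm trap}-\rho_{\rm id}
=-\int\frac{d\vec q}{(2\pi)^3}\,\partial_EC\;\vec a\cdot\vec J(\vec a).
\label{eq:trap}
\end{equation}
The sum of eqs.~(\ref{eq:main}) and (\ref{eq:trap}) has the integrand
$C\,\nabla\cdot\vec J+\partial_EC\,\vec q\cdot\vec J$. We write
$\vec q\,\partial_EC=-\nabla_q\int_{E'}^\infty dE''\,\partial_EC(E,E'')$ and
integrate by parts in $\vec q$. With
$\tilde F(\epsilon)=\int_\epsilon^\infty F$ and $U=r^2/2$, the coefficient of
$\nabla\cdot\vec J$ becomes $-\int d\vec r\,\partial_U[F(E+U)\tilde F(E'+U)]$. A
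radial integration by parts then yields the image itself:
\begin{equation}
\rho_{\rm TOF}-\rho_{\rm id}
=\int\frac{d\vec q}{(2\pi)^2}\,(\nabla\cdot\vec J)(\vec a)
\int_{-\infty}^{\infty}dx\,F(E+x^2/2)\,\tilde F(E'+x^2/2).
\label{eq:image}
\end{equation}

We next prove that these formulas have a controlled remainder. The statement is
as follows. \emph{For fixed $T>0$, $\mu$, $\Omega$, and $D$, there is $G_*>0$ such
that for $|G|<G_*$ an equilibrium $f_0$ and a solution of eq.~(\ref{eq:LV}) for
all $t\ge0$ exist. Its distribution $\rho$ and the second moments of $\rho$ have
limits as $t\to\infty$, and they are analytic in $G$ uniformly for
$0\le t\le\infty$.} The proof combines dispersive decay, as used for the
Vlasov-Poisson system~\cite{BD}, with the method of majorant series~\cite{GNR}.

Let $\zeta=(\vec\xi,\vec p)$, $g(\zeta,t)=f(\vec\xi+\vec pt,\vec p,t)$, and
$U_t[g](\zeta)=u(\vec\xi+\vec pt,\vec p)$, so that $\partial_tg=\{U_t[g],g\}$. The
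linear map $U_t$ commutes with translations of $\zeta$. Setting $t=\tan\tau$ and
rescaling the momentum integrals in eq.~(\ref{eq:u}), we find
\begin{align}
\frac{U_t[g]}{\cos^3\tau}&=(v*\tilde n)(\vec\xi\cos\tau+\vec p\sin\tau)
-\int\frac{d\vec y}{(2\pi)^3}V(\vec y)\,
g(\vec\xi+\vec y\sin\tau,\vec p-\vec y\cos\tau),\nonumber\\
\tilde n(\vec x)&=\int\frac{d\vec y}{(2\pi)^3}\,
g(\vec x\cos\tau+\vec y\sin\tau,\vec x\sin\tau-\vec y\cos\tau).
\label{eq:Ut}
\end{align}
Introduce the norms
\[
\|\phi\|=\sup|\phi|+\sup\frac{|\phi(\zeta)-\phi(\zeta')|}{|\zeta-\zeta'|^{1/2}},
\qquad \|g\|_w=\|(1+\zeta^2)^5g\|,
\]
which satisfy $\|\phi g\|_w\le\|\phi\|\,\|g\|_w$. Both $\vec y$-integrals in
eq.~(\ref{eq:Ut}) run over orthonormally parametrized planes in phase space.
Therefore $\|\tilde n\|$ and $\int|\tilde n|$ are bounded by a multiple of
$\|g\|_w$, uniformly in $\tau$. Because $V$ is bounded, the norm of the exchange
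term is at most a multiple of $|G|\,\|g\|_w$. Because
$v=-G\sum_{ij}D_{ij}\partial_i\partial_jr^{-1}$, the Schauder estimate for the
Newtonian potential~\cite{GT} gives
$\|v*\tilde n\|\le\mathrm{const}\,|G|(\|\tilde n\|+\int|\tilde n|)$. Thus, with a
constant $c_0$ depending only on $D$,
\begin{equation}
\|U_t[g]\|\le c_0|G|\cos^3\tau\,\|g\|_w .
\label{eq:decay}
\end{equation}

To construct $f_0$, consider functions holomorphic in a strip
$|\mathrm{Im}\,\zeta|<\sigma$, with the two norms maximized over
$\mathrm{Im}\,\zeta$. Equation~(\ref{eq:decay}) still holds by translation
invariance. The poles of the Fermi-Dirac function lie at $\mu+i\pi T(2j+1)$ with
integer $j$. For small $\sigma$ and $\|\phi\|$, the argument $H_0+\phi$ stays away
from them: its real part is near $\mu$ only for bounded $\mathrm{Re}\,\zeta$, and
there its imaginary part is small. At large $\mathrm{Re}\,\zeta$, $F$ and its
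derivatives decay like Gaussians. So $\phi\mapsto F(H_0+\phi)$ is a bounded,
Lipschitz, holomorphic map from a small $\|\cdot\|$-ball into the weighted space.
By eq.~(\ref{eq:decay}), $\phi\mapsto U_0[F(H_0+\phi)]$ is a contraction for small
complex $G$. Its fixed point gives $f_0$, holomorphic in $G$.

For the evolution, set $g_0=f_0$ and
$g_n=\sum_{j+k=n-1}\int_0^tdt'\,\{U_{t'}[g_j],g_k\}$. Define
$M[g]=\sum_\alpha s^{|\alpha|}\|\partial^\alpha g\|_w/\alpha!$, summed over
multi-indices, and let $\ll$ denote coefficientwise inequality in $s$. Cauchy's
estimates give a $G$-independent convergent series $M_0(s)$ with
$M[f_0]\ll M_0$. The Leibniz rule, eq.~(\ref{eq:decay}), and the identity
$\sum_iM[\partial_ig]=\partial_sM[g]$ give
\begin{equation}
M[\{U_t[g_j],g_k\}]\ll c_0|G|\cos^3\tau\;\partial_sM[g_j]\;\partial_sM[g_k].
\end{equation}
Put $\vartheta=c_0|G|\int_0^t\cos^3\tau\,dt'=c_0|G|\sin\tau$. By induction
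$M[g_n]\ll\vartheta^nM_n$, where $nM_n=\sum_{j+k=n-1}M_j'M_k'$. These $M_n$ are
the Taylor coefficients in $\vartheta$ of the solution of
$\partial_\vartheta\mathcal M=(\partial_s\mathcal M)^2$ with
$\mathcal M|_{\vartheta=0}=M_0$. That solution is analytic near $\vartheta=s=0$ by
the Cauchy-Kovalevskaya theorem. Since $\vartheta\le c_0|G|$ at all times,
$g=\sum g_n$ converges together with its derivatives, uniformly in
$0\le t\le\infty$ and in small complex $G$. The weight in $\|\cdot\|_w$ controls
$\rho=\int d\vec\xi\,g$ and its second moments, which completes the proof. At
$T=0$ this argument does not apply, and our formulas are first-order coefficients
without a remainder bound.

As a first application we consider the moments
$\mathcal T_{ij}=(2\pi)^{-3}\int d\vec p\,p_ip_j\rho$, whose ideal-gas value is
$\mathcal T\delta_{ij}$. We integrate eq.~(\ref{eq:main}) by parts and exchange
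$\vec p\leftrightarrow\vec q$, which replaces $\vec p$ by $\vec a/2$. Since $C$ is
isotropic and $(2\pi)^{-6}\iint d\vec p\,d\vec q\,C=\int d\vec r\,n^2\equiv I$,
the change during the flight is $\delta\mathcal T_{ii}=-I\av{a_iJ_i}$. The identity
$\mathrm P\av{\vec\nu/(\vec b\cdot\vec\nu)}=\vec b/b^2$ then gives
\begin{equation}
\delta\mathcal T_{ii}=I\,\Bigl\langle[V(\Omega\vec\nu)-V(\vec\nu)]\,
\frac{\omega_i^2\nu_i^2}{|\Omega\vec\nu|^2}\Bigr\rangle .
\label{eq:moments}
\end{equation}
The same steps, applied to eq.~(\ref{eq:trap}) with
$p_i\partial_EC=\partial C/\partial p_i$, give the traceless part in the trap:
$(I/2)\av{a_j\partial_iV}=(4\pi G/5)ID_{ij}$.

Now take dipoles along the axis of a cylindrical trap with
$\kappa=\omega_z/\omega_x$. The index of ref.~\cite{NM} is
$\lambda_p=(2/3)\ln(\mathcal T_{zz}/\mathcal T_{xx})$, and its initial value is
$\lambda_0=8\pi GI/(15\mathcal T)$. With $c=\nu_z$ and
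$w=\kappa^2c^2/(1-c^2+\kappa^2c^2)$, eq.~(\ref{eq:moments}) gives
$\lambda_p(\infty)=[1+S(\kappa)]\lambda_0$, where
\begin{equation}
S=\frac52\int_0^1dc\,(w-c^2)(3w-1)
=\frac56+\frac{5\kappa^2}{4(\kappa^2-1)^2}
\Bigl[2\kappa^2+13-(7\kappa^2+8)
\frac{\arctan\sqrt{\kappa^2-1}}{\sqrt{\kappa^2-1}}\Bigr].
\label{eq:S}
\end{equation}
For $\kappa<1$ the last factor is continued analytically. The ratio $S$ is
independent of temperature and particle number. Near the spherical trap
$S\simeq-\Lambda_0/7$, with $\Lambda_0=-(4/3)\ln\kappa$. In the cigar and pancake
limits $S\to5/6$ and $10/3$. A law linear in $\Lambda_0$ thus has the wrong sign
for long cigars, in line with the numerical trend in ref.~\cite{Sogo}.

The numbers of ref.~\cite{NM} provide a check. For small $\Lambda_0$,
eq.~(\ref{eq:moments}) gives $\delta\mathcal T_{zz}=-(12\pi/35)IG\Lambda_0$. In
the units used there, $I=(4\pi)^{-3/2}$ for the MB gas ($T=1$, $\mu=0$) and
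$I=256\sqrt2/(2835\pi^3)$ for the TF gas ($\mu=1$). The coefficients of
$G\Lambda_0$ are then $-3/(70\sqrt\pi)$ and $-0.00444$, which are the two values
of $\gamma_{100}$ reported there. These values therefore describe
$\delta\mathcal T_{zz}$. To obtain the change of $\lambda_p$ they must be divided
by $\mathcal T$ ($=1$ and $1/24$). They must also be multiplied by $2/9$, because
the geometric mean of the three moments changes at the same order.

We now go beyond the moments, beginning with the spherical trap, where
eq.~(\ref{eq:moments}) vanishes. Splitting $\vec\nu$ into parts parallel and
perpendicular to $\vec a$ gives
$\mathrm P\av{Y(\vec\nu)\vec\nu/(\hat{\vec a}\cdot\vec\nu)}
=\frac23[D\hat{\vec a}-Y(\hat{\vec a})\hat{\vec a}]$. Hence
\begin{equation}
\vec J=\frac{4\pi G}{3}\Bigl[\frac{5Y(\vec a)\vec a}{a^4}
-\frac{2D\vec a}{a^2}\Bigr],\qquad
\nabla\cdot\vec J=12\pi G\,\frac{Y(\vec a)}{a^4}.
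\label{eq:Jsph}
\end{equation}
For a decaying function $\phi$ one has
\begin{align}
\int d\vec q\,\phi(E')\frac{Y(\vec a)}{a^2}
&=\pi Y(\vec p)\int_0^1d\theta\,(1-\theta)^{3/2}
\int_{-\infty}^\infty dy\,\phi(\theta E+y^2/2),\label{eq:A}\\
\int d\vec q\,\phi(E')\frac{Y(\vec a)}{a^4}
&=-\frac\pi2Y(\vec p)\int_0^1d\theta\,\theta\sqrt{1-\theta}
\int_{-\infty}^\infty dy\,\phi'(\theta E+y^2/2).\label{eq:B}
\end{align}
By linearity and density it suffices to check these for
$\phi=e^{-\beta\epsilon}$. Write
$a^{-2j}=\int_0^\infty d\alpha\,\alpha^{j-1}e^{-\alpha a^2}$ for $j=1,2$. The
Gaussian $\vec q$-integral equals
$(2\pi/\beta)^{3/2}(1-\theta)^{7/2}Y(\vec p)e^{-\beta\theta E}$ with
$\theta=2\alpha/(\beta+2\alpha)$. Changing variables from $\alpha$ to $\theta$
gives both identities.

We define a local stretching $\Delta(p)$ by
$\rho=\rho_{\rm id}(E-\Delta Y(\vec p))$, so that an ellipsoidal deformation has
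constant $\Delta$. Let
$\mathcal F(\epsilon)=\int_{-\infty}^\infty dx\,F(\epsilon+x^2/2)$, for which
$d\rho_{\rm id}/dE=-2\pi\mathcal F(E)$. Equations~(\ref{eq:image}),
(\ref{eq:Jsph}), and (\ref{eq:B}) give, at every temperature,
\begin{equation}
\Delta_{\rm TOF}(p)=\frac{3G}{4\pi\mathcal F(E)}\int_0^1d\theta\,
\theta\sqrt{1-\theta}\int_{-\infty}^\infty dx\,
F(E+x^2/2)\,\mathcal F(\theta E+x^2/2).
\label{eq:Delta}
\end{equation}
For $T>0$, $\Delta_{\rm TOF}/G$ is positive and at most
$(3/4\pi)\int_0^1d\theta\,\mathcal F(\theta E)$, which tends to zero as
$E\to\infty$. The image is therefore never an ellipsoid.

For the MB gas ($T=1$, $\mu=0$), eqs.~(\ref{eq:trap}), (\ref{eq:A}), and
(\ref{eq:Delta}) give
\begin{equation}
\Delta_{\rm trap}=\frac{G}{4\sqrt\pi}\int_0^1d\theta\,(1-\theta)^{3/2}e^{-\theta E},
\qquad
\Delta_{\rm TOF}=\frac{3G}{4\sqrt\pi}\int_0^1d\theta\,
\theta\sqrt{1-\theta}\,e^{-\theta E}.
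\end{equation}
An ellipsoid with the same second moments has
$\bar\Delta=2\pi GI/(5\mathcal T)=G/(20\sqrt\pi)$. At $p=0$ we find
$\Delta_{\rm trap}=2\bar\Delta$ and $\Delta_{\rm TOF}=4\bar\Delta$. The flight
doubles the central anisotropy although it changes no second moment.

For the TF gas, with $p_{\rm F}=\sqrt{2\mu}$, we have
$C=\rho_{\rm id}(\max(E,E'))$ and
$\rho_{\rm id}=(4\pi/3)(p_{\rm F}^2-p^2)^{3/2}$. Thus
$-\partial_EC=2\pi\mathcal F(E)\,\Theta(p-q)$. The ball $q<p$ is described by
$0<a<2\vec p\cdot\hat{\vec a}$, and
$\av{|\vec e\cdot\hat{\vec a}|^3Y(\hat{\vec a})}=Y(\vec e)/8$ for any unit vector
$\vec e$. Equations~(\ref{eq:trap}) and (\ref{eq:Delta}) then give
\begin{equation}
\Delta_{\rm trap}=\frac{Gp}{3\pi},\qquad
\Delta_{\rm TOF}=\frac{3G}{2\pi}\int_0^1d\theta\,\theta\sqrt{1-\theta}
\int_0^1ds\,\sqrt{p_{\rm F}^2-\theta p^2-s^2(p_{\rm F}^2-p^2)} .
\label{eq:TF}
\end{equation}
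The edge value $\Delta_{\rm F}=Gp_{\rm F}/(3\pi)$ of $\Delta_{\rm trap}$ is the
deformation of the Fermi surface at the trap center. It agrees with the known
result for the uniform gas~\cite{Chan}. After the flight,
\begin{equation}
\Delta_{\rm TOF}(0)=\frac{3\pi}{10}\Delta_{\rm F},\qquad
\Delta_{\rm TOF}(p_{\rm F})=\frac34\Delta_{\rm F},
\label{eq:34}
\end{equation}
whereas $\bar\Delta=[4096/(1575\pi)]\Delta_{\rm F}\approx0.828\,\Delta_{\rm F}$
both before and after. In the trap the stretching vanishes at $p=0$. In the image
it is larger at $p=0$ than at the edge.

The edge can be located for any trap. As $p\to p_{\rm F}$, the integral in
eq.~(\ref{eq:main}) approaches $\rho_{\rm id}\vec W$, with
$\vec W=(2\pi)^{-3}\int_{q<p_{\rm F}}d\vec q\,\vec J(\vec a)$. The flight thus
displaces the edge in the direction $\vec e$ by $-\vec e\cdot\vec W$. Integrating
over $a$ as above gives
\begin{equation}
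\delta p_{\rm F}(\vec e)=-\frac{p_{\rm F}^2}{2\pi^2}
\av{(\vec e\cdot\hat{\vec a})\,|\vec e\cdot\hat{\vec a}|\;
\vec e\cdot\vec J(\hat{\vec a})}.
\label{eq:edge}
\end{equation}
For the spherical trap this is $-Gp_{\rm F}^2Y(\vec e)/(12\pi)$, which confirms
the factor $3/4$ by a second route.

For the limiting traps we take the dipoles along $z$. In the pancake limit
$\Omega\vec\nu$ points along $\pm z$, and
$\vec J=-4\pi G(1-\hat a_z^2)\,\vec e_z/a_z$. Then
$\delta p_{\rm F}(\vec e_z)=Gp_{\rm F}^2/(2\pi)$ and
$\delta p_{\rm F}(\vec e_x)=0$. In the cigar limit $\Omega\vec\nu$ is spread
uniformly over the directions of the $xy$-plane, and
$\vec J=4\pi G\hat a_z^2\,\vec a_\perp/a_\perp^2$. Then
$\delta p_{\rm F}(\vec e_z)=0$ and
$\delta p_{\rm F}(\vec e_x)=-Gp_{\rm F}^2/(6\pi)$. In the trap,
$p_{\rm F}(\vec e_z)-p_{\rm F}(\vec e_x)=Gp_{\rm F}^2/(3\pi)$ for every $\kappa$,
because $\bar V$ contributes isotropically. The same difference in the image,
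divided by this true value, is as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & ~cigar~ & ~sphere~ & ~pancake~\\ \hline
Exact first order & $3/2$ & $3/4$ & $5/2$\\
Ellipsoid with exact moments, $0.828(1+S)$~ & $1.52$ & $0.83$ & $3.59$\\ \hline
\end{tabular}
\end{center}

Let us now turn to arbitrary coupling. Consider the profile
\begin{equation}
f=\frac{\chi\,\Theta(1-Q)}{\sqrt{1-Q}},\qquad Q=x^2+y^2,\qquad
\vec x=R^{-1}\vec r,\quad\vec y=P^{-1}(\vec p-L\vec r),
\label{eq:KV}
\end{equation}
where $\chi>0$, the matrices $R$ and $P$ are positive and symmetric, and $L$ is
any real matrix. This $Q$ is the general positive quadratic form on phase space.
The density is parabolic, $n=n_0(1-x^2)$, with
$n_0=\chi\det P/(8\pi)=15N/(8\pi\det R)$. We claim that for $Q<1$ both mean
fields are quadratic polynomials:
\begin{align}
u_{\rm H}&=n_0\av{V(R^{-1}\vec\nu)\,[1-3(\vec\nu\cdot\vec x)^2]},\label{eq:uH}\\
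u_{\rm F}&=-n_0\av{V(P\vec\nu)\,[1-x^2-y^2+3(\vec\nu\cdot\vec y)^2]}.\label{eq:uF}
\end{align}

For eq.~(\ref{eq:uH}), the Fourier integral writes a radial function $\phi(x)$ as
the plane-wave average $\av{\psi(\vec\nu\cdot\vec x)}$, with
$\psi(s)=d[s\phi(|s|)]/ds$. Convolution with $v$ multiplies each plane wave by
$V(R^{-1}\vec\nu)$, and $\psi=1-3s^2$ for $|s|<1$ when $\phi=1-x^2$. For
eq.~(\ref{eq:uF}), put $\vec q=\vec p+sP\vec\nu$ with $s$ real. Then
$V(\vec p-\vec q)=V(P\vec\nu)$ and
$\int d\vec q=2\pi\det P\,\av{\int s^2ds}$. With $b=\vec\nu\cdot\vec y$ and
$\ell^2=1-Q+b^2$, the remaining integral is
\begin{equation}
\int_{|s+b|<\ell}\frac{s^2\,ds}{\sqrt{\ell^2-(s+b)^2}}
=\pi\Bigl(\frac{\ell^2}2+b^2\Bigr)=\frac\pi2(1-Q+3b^2),
\end{equation}
which proves the claim.

On the support of $f$, the one-particle Hamiltonian therefore equals a quadratic
polynomial $h_Q$ determined by $Q$. Its flow is linear and maps ellipsoids onto
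ellipsoids. The weak form of eq.~(\ref{eq:LV}) involves the force only inside the
support. Hence eq.~(\ref{eq:KV}) is an exact weak solution whenever the
coefficients of $Q$ obey the closed ordinary differential equations
\begin{equation}
\partial_tQ=\{h_Q,Q\}.
\label{eq:ODE}
\end{equation}
This holds for any $G$ and $D$, with or without a harmonic trap, for as long as
the solution of eq.~(\ref{eq:ODE}) exists.

When $D$, $R$, $P$, and $L$ are diagonal, define
$\alpha_i=\av{\nu_i^2V(R^{-1}\vec\nu)}$, $\gamma_i=\av{\nu_i^2V(P\vec\nu)}$, and
$\gamma=\sum_i\gamma_i$. Up to a constant,
$h_Q=\frac12\sum_i[p_i^2+A_ir_i^2+B_i\pi_i^2]$ with $\pi_i=p_i-L_ir_i$ and
\[
A_i=\omega_i^2\Theta(-t)+\frac{2n_0(\gamma-3\alpha_i)}{R_i^2},\qquad
B_i=\frac{2n_0(\gamma-3\gamma_i)}{P_i^2}.
\]
The trajectories obey $\dot r_i=L_ir_i+(1+B_i)\pi_i$ and
$\dot\pi_i=-(A_i+\dot L_i+L_i^2)r_i-L_i\pi_i$. Requiring $Q$ to be constant along
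them gives $L_i=\dot R_i/R_i$, $R_iP_i=\mathrm{const}$, and
\begin{equation}
\ddot R_i+\omega_i^2\Theta(-t)R_i=\frac{P_i^2}{R_i}
+\frac{6n_0}{R_i}\av{\nu_i^2\,[V(R^{-1}\vec\nu)-V(P\vec\nu)]}.
\label{eq:env}
\end{equation}

Equation~(\ref{eq:KV}) is a dipolar analogue of the Kapchinskij-Vladimirskij
distribution for charged beams~\cite{KV}. It is known that a parabolic density
has a quadratic dipolar potential~\cite{ODell}, and that related power laws do so
for anisotropic Riesz kernels~\cite{CS,Frank}. The new point is that a single
phase-space profile makes the direct and exchange terms quadratic together. Like
its beam counterpart, the profile is an idealization. It is not thermal, and it
exceeds the Pauli bound $f\le1$ in an edge layer holding a fraction at most
$15\chi/8$ of the particles. This fraction can be made arbitrarily small at a
fixed ratio of interaction to kinetic energy, because the LV dynamics depends on
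$\chi$ and $G$ only through $\chi G$.

Finally we compare these results with the scaling method. Any ellipsoidal profile
has the interaction energy
$E_{\rm int}=(I/2)\av{V(R^{-1}\vec\nu)-V(P\vec\nu)}$. For eq.~(\ref{eq:KV}),
$I=4n_0N/7$ and the rms radii are $\sigma_i=R_i/\sqrt7$. A function $\phi$ of
degree zero satisfies $\av{\nu_i\partial_i\phi}=\av{(3\nu_i^2-1)\phi}$. So the
last term of eq.~(\ref{eq:env}) equals $-(7/N)\,\partial E_{\rm int}/\partial R_i$
at fixed $R_jP_j$. Written for the $\sigma_i$, these are the collisionless
scaling equations of refs.~\cite{Sogo,Veljic17}. As with rms envelope equations
for beams~\cite{Sacherer}, the profile enters only through a number, here
$I\sigma_x\sigma_y\sigma_z/N^2$. It equals $15/(98\sqrt7\pi)\approx0.01841$ for
eq.~(\ref{eq:KV}) and $256/(315\sqrt2\pi^3)\approx0.01853$ for the TF gas. Every
solution of the TF scaling equations therefore gives the second moments of an
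exact LV solution whose coupling is larger by about $0.6\%$. For thermal states,
by contrast, eqs.~(\ref{eq:Delta})--(\ref{eq:34}) show that the ellipsoidal shape
is wrong at the same order as the deformation being measured.

In conclusion, we have obtained the full TOF distribution of a weakly interacting
dipolar Fermi gas for every temperature, harmonic trap, and dipole orientation,
with a convergent expansion at $T>0$. The result relates the edge of the image to
the true Fermi surface, which an ellipsoidal fit of the moments does not do. At
arbitrary coupling we have solved the expansion exactly for the profile in
eq.~(\ref{eq:KV}). The radius $G_*$ has not been evaluated, and collisions lie
outside the LV equation. Thermal states at strong coupling and a remainder bound
at $T=0$ remain open.

\begin{thebibliography}{99}
\bibitem{note} Insert $e^{-\varepsilon t}$ and let $\varepsilon\to0$. At fixed $s$
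the angular average converges boundedly to the principal value, because
$V(\Omega\vec\nu)\Omega\vec\nu$ is smooth on the sphere. The function
$\tilde C_{pq}$ is integrable, being a product of two square-integrable
functions. For $T>0$ the integrand of eq.~(\ref{eq:force}) is
$O((1+at)^{-4})$ with Gaussian decay in $q$, so the $t$- and $\vec q$-integrals
converge absolutely.
\end{thebibliography}

\end{document}
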